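\documentclass[11pt]{article}

\usepackage[skip=0.4\baselineskip]{parskip}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\blk}[2]{\begin{pmatrix}0&#1\\#2&0\end{pmatrix}}

\title{A Short Proof of the Characterisation of\\ Relatively Sidorenko Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An orientation $\vec H$ of a graph $H$ is called \emph{relatively Sidorenko} when, however the edges of a host graph $G$ are directed, at least a $2^{-e(H)}$ fraction of the homomorphisms from $H$ to $G$ respect the directions. Bitonti, Hogan, Noel and Tsarev, and independently Nie and Wei, showed that the connected examples with at least one arc are exactly the one-way orientations of reversible weakly norming graphs. We give a short, self-contained proof, in which reversibility and the weakly norming property are both read off from a single matrix inequality.
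\end{abstract}

\section{Introduction}

Many problems in extremal combinatorics ask whether a random construction contains the fewest copies of a given pattern. The best known of these goes back to Sidorenko~\cite{Sidorenko93}, and concerns copies of a bipartite graph in a host of given edge density. In the version studied here, the edges of the host are fixed and only their directions vary.

An \emph{oriented graph} $\vec H$ is obtained from a finite simple graph $H$, its \emph{underlying graph}, by turning each edge into an arc. A \emph{homomorphism} is a map between vertex sets that sends edges to edges or, for oriented graphs, arcs to arcs. We write $\hom(\cdot,\cdot)$ for the number of such maps.

\begin{defn}
We call $\vec H$ \emph{relatively Sidorenko} if all oriented graphs $\vec G$ satisfy
\begin{equation}\label{eq:relSid}
\hom(H,G)\leq 2^{e(H)}\hom(\vec H,\vec G).
\end{equation}
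\end{defn}

Griffiths~\cite{Griffiths13} proved \eqref{eq:relSid} for the $4$-cycle whose arcs alternate in direction, and Fox, Himwich, Mani and Zhou~\cite[Section~5]{FHMZ25} formulated the property in general. The name comes from Bitonti, Hogan, Noel and Tsarev~\cite{BHNT26}, whose terminology we follow.

Call $\vec H$ \emph{one-way} if its vertices can be split into sets $X$ and $Y$ so that all arcs go from $X$ to $Y$. Call a connected bipartite graph \emph{reversible} if some automorphism exchanges its two sides. Weakly norming graphs are defined in Section~\ref{ssec:norming}. Our purpose is to give a simpler proof of the following result.

\begin{thm}[Bitonti, Hogan, Noel and Tsarev~{\cite[Theorem~1.4]{BHNT26}}; Nie and Wei~{\cite[Theorem~1.2]{NieWei26}}]
\label{th:main}
A connected oriented graph $\vec H$ with at least one arc is relatively Sidorenko if and only if $\vec H$ is one-way and $H$ is both reversible and weakly norming.
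\end{thm}

The idea is as follows. Let $h(W)$ be the weighted number of homomorphisms from $\vec H$ to a matrix $W$. When $\vec H$ is connected and one-way, \eqref{eq:relSid} implies that
\begin{equation}\label{eq:key}
h(M)+h(M^\T)\leq h(A)+h(B^\T),\qquad\text{where } M=\frac{A+B}{2},
\end{equation}
for all non-negative $n\times n$ matrices $A$ and $B$. Equality holds when $A=B$, so a derivative vanishes there. This says that $h$ is invariant under transposition, which is reversibility. The transposes can then be erased from \eqref{eq:key}. What remains is the convexity of $h$, which is the weakly norming property.

\textbf{Related Work:}
The closest argument is that of~\cite[Section~2]{BHNT26}. It obtains \eqref{eq:key} only for symmetric $A$ and $B$, where the transposes carry no information. Reversibility is therefore proved separately there, using tensor powers of the host, a reformulation of \eqref{eq:relSid} as domination over all other orientations of $H$, and an inclusion--exclusion count of surjective homomorphisms. Dropping the symmetry makes all three unnecessary. In addition, one block matrix identity replaces the separate counts in auxiliary bipartite graphs that are made there for the two directions of the theorem.

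We use no outside results, but we do borrow the following ideas.
\begin{itemize}
\item From~\cite{BHNT26} we keep the core argument, which is condensed in Lemma~\ref{lem:oneWay}, the doubling of the host, and the use of a random host to reach midpoint convexity.
\item The sampling in Lemma~\ref{lem:weights} is an oriented form of the $W$-random graph of Lov\'asz and Szegedy~\cite{LovaszSzegedy06}. A similar passage to weighted hosts appears in~\cite[Section~3]{FHMZ25}.
\item Sidorenko~\cite{Sidorenko20} extracted automorphisms by perturbing an inequality at a case of equality when he proved that weakly norming graphs are edge-transitive. Lemma~\ref{lem:identities}\ref{it:transpose} is an easy weighted instance of Lov\'asz's principle that homomorphism counts determine a graph; see~\cite[Theorem~5.29]{Lovasz12}.
\item The equivalence between convexity and the weakly norming property is a theorem of Lee and Sch\"ulke~\cite{LeeSchulke21}, and the last paragraph of our proof follows their argument.
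\end{itemize}
We know the preprint of Nie and Wei~\cite{NieWei26} only through the account in~\cite{BHNT26}, according to which the two earlier proofs are alike except in their treatment of reversibility. Our detailed comparison is thus with~\cite{BHNT26} alone, and we cannot exclude an overlap with~\cite{NieWei26} in that step.

\textbf{Notation and terminology:}
We write $[n]=\{1,\dots,n\}$. The arc set of $\vec H$ is $E(\vec H)$, and $m=e(H)$ is always its size. The notation $H\to G$, or $\vec H\to\vec G$, means that a homomorphism exists. All matrices are real and square. Absolute values and inequalities for matrices, including non-negativity, are taken entry by entry.

\section{Relatively Sidorenko Oriented Graphs}

We first define weakly norming graphs and restate \eqref{eq:relSid} for matrices. Theorem~\ref{th:main} is then proved in Section~\ref{ssec:proof}.

\subsection{Weakly norming graphs}
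\label{ssec:norming}

Fix an oriented graph $\vec H$ with $m\geq1$ arcs. For an $n\times n$ matrix $W$, put
\[
h(W)=\sum_{\phi:V(H)\to[n]}\ \prod_{(u,v)\in E(\vec H)}W(\phi(u),\phi(v))
\qquad\text{and}\qquad
\|W\|=h(|W|)^{1/m}.
\]
Thus $h$ is a homogeneous polynomial of degree $m$ in the entries of $W$, with non-negative coefficients. On symmetric matrices it depends only on the underlying graph $H$. The following is the definition used in~\cite{BHNT26}; the notion was first studied by Hatami~\cite{Hatami10}.

\begin{defn}
A connected graph $H$ with at least one edge is \emph{weakly norming} if, for each $n\geq1$, the restriction of $\|\cdot\|$ to the symmetric $n\times n$ matrices is a norm.
\end{defn}

\subsection{Weighted hosts}

\begin{lem}\label{lem:weights}
The oriented graph $\vec H$ is relatively Sidorenko if and only if $h(W+W^\T)\leq 2^m h(W)$ for every non-negative matrix $W$.
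\end{lem}

\begin{proof}
When $W$ is the adjacency matrix of $\vec G$, the stated inequality is \eqref{eq:relSid}. This proves the ``if'' direction.

For the converse, let $W$ be a non-negative $n\times n$ matrix, scaled so that its entries are at most $1/2$. Give the points $x\in[N]$ independent uniform labels $\ell_x\in[n]$. Given the labels, form $\vec G$ by choosing, independently for each pair $\{x,y\}$, the arc $(x,y)$ with probability $W(\ell_x,\ell_y)$, the arc $(y,x)$ with probability $W(\ell_y,\ell_x)$, and no arc otherwise.

Let $k=|V(H)|$. An injective map $V(H)\to[N]$ sends distinct edges to distinct pairs. It is therefore a homomorphism from $\vec H$ to $\vec G$ with probability $n^{-k}h(W)$, and from $H$ to $G$ with probability $n^{-k}h(W+W^\T)$. Only $O(N^{k-1})$ of the $N^k$ maps are not injective. Now take expectations in \eqref{eq:relSid}, divide by $N^k$ and let $N\to\infty$.
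\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\label{ssec:proof}

We need one necessary condition and two elementary facts about $h$.

\begin{lem}\label{lem:oneWay}
If $\vec H$ is relatively Sidorenko, then it is one-way.
\end{lem}

\begin{proof}
By \eqref{eq:relSid}, if $H\to G$ then $\vec H\to\vec G$ for every orientation $\vec G$ of $G$. Being one-way means having a homomorphism to a single arc, so it suffices to show that $H\to K_2$.

Let $C$ be an induced subgraph of $H$ with as few vertices as possible subject to $H\to C$. By minimality, every homomorphism from $C$ to itself is onto, and so is an automorphism. Each orientation $\vec C$ of $C$ receives a homomorphism from $\vec H$, and its restriction to $V(C)$ is therefore an isomorphism onto $\vec C$ from the orientation that $C$ inherits from $\vec H$. Hence all orientations of $C$ are isomorphic. Directing the edges along a linear order creates no directed cycle, so no orientation of $C$ has one. Thus $C$ is a forest, and $H\to C\to K_2$.
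\end{proof}

\begin{lem}\label{lem:identities}
Suppose that $\vec H$ is connected and one-way, with all arcs going from $X$ to $Y$.
\begin{enumerate}[(a)]
\item\label{it:block} For all $n\times n$ matrices $A$ and $B$, we have $h\blk{A}{B}=h(A)+h(B)$.
\item\label{it:transpose} The graph $H$ is reversible if and only if $h(D)=h(D^\T)$ for every non-negative matrix $D$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:block} A map of non-zero weight sends the ends of each arc to opposite halves of $[2n]$. As $H$ is connected, it sends $X$ to the first half and $Y$ to the second, or the other way round. The two cases contribute $h(A)$ and $h(B)$, respectively.

\ref{it:transpose} An automorphism exchanging $X$ and $Y$ maps each arc to the reverse of an arc, so composing with it matches the terms of $h(D)$ with those of $h(D^\T)$.

Conversely, identify $V(H)$ with $[n]$. The polynomials $h(D)$ and $h(D^\T)$ agree on all non-negative $n\times n$ matrices, so they have the same coefficients. The identity map contributes the monomial $\prod_{(u,v)\in E(\vec H)}D(u,v)$ to $h(D)$. Some map $\phi$ therefore contributes it to $h(D^\T)$, which means that
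\[
\{(\phi(v),\phi(u)):(u,v)\in E(\vec H)\}=E(\vec H).
\]
Every vertex lies on an arc, so comparing tails and heads gives $\phi(Y)=X$ and $\phi(X)=Y$. In particular, $\phi$ is a bijection, and hence an automorphism of $H$ exchanging the two sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:oneWay}, we may assume in both directions that $\vec H$ is one-way, with all arcs going from $X$ to $Y$.

First let $H$ be reversible and weakly norming. Given a non-negative matrix $D$, consider the symmetric matrices
\[
P=\blk{D}{D^\T}\qquad\text{and}\qquad Q=\blk{D^\T}{D}.
\]
Lemma~\ref{lem:identities} gives $h(P)=h(Q)=2h(D)$ and $h(P+Q)=2h(D+D^\T)$. The inequality $\|P+Q\|\leq\|P\|+\|Q\|$ thus says that $h(D+D^\T)\leq2^mh(D)$. By Lemma~\ref{lem:weights}, $\vec H$ is relatively Sidorenko.

Now let $\vec H$ be relatively Sidorenko. Given non-negative $n\times n$ matrices $A$ and $B$, put $M=(A+B)/2$ and apply Lemma~\ref{lem:weights} to
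\[
W=\blk{A}{B^\T},\qquad\text{for which}\qquad W+W^\T=2\blk{M}{M^\T}.
\]
By Lemma~\ref{lem:identities}\ref{it:block} and homogeneity, the result is \eqref{eq:key}:
\[
h(M)+h(M^\T)\leq h(A)+h(B^\T).
\]

Taking $A=(1+t)D$ and $B=(1-t)D$ for a non-negative matrix $D$, we find that
\[
(1+t)^m\,h(D)+(1-t)^m\,h(D^\T)
\]
attains its minimum over $t\in[-1,1]$ at $t=0$. Its derivative there is $m(h(D)-h(D^\T))$, so $h(D)=h(D^\T)$. By Lemma~\ref{lem:identities}\ref{it:transpose}, $H$ is reversible.

With the transposes erased, \eqref{eq:key} reads $2h(\frac{A+B}{2})\leq h(A)+h(B)$. Being continuous and midpoint convex, $h$ is convex on the non-negative $n\times n$ matrices.

Finally, we check that $\|\cdot\|$ is a norm. Clearly $\|cW\|=|c|\,\|W\|$. The map sending $X$ to $i$ and $Y$ to $j$ shows that $\|W\|\geq|W(i,j)|$, so $\|W\|>0$ when $W\neq0$. For non-zero real $n\times n$ matrices $A$ and $B$, with $a=\|A\|$ and $b=\|B\|$, we have
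\[
\frac{|A+B|}{a+b}\leq\frac{a}{a+b}\cdot\frac{|A|}{a}+\frac{b}{a+b}\cdot\frac{|B|}{b}.
\]
On non-negative matrices $h$ is convex and non-decreasing in each entry, and it equals $1$ at both $|A|/a$ and $|B|/b$. Its value at the left-hand side is therefore at most $1$. That is, $\|A+B\|\leq a+b$, and $H$ is weakly norming.
\end{proof}

\begin{rem}
Hatami's original definition~\cite{Hatami10} does not restrict to symmetric matrices. The proof above assumes the triangle inequality only for symmetric matrices in one direction, and establishes it for all matrices in the other. It therefore gives Theorem~\ref{th:main} under either convention, without appeal to the theorem of Lee and Sidorenko~\cite{LeeSidorenko22} that the two conventions agree for connected graphs.
\end{rem}

\section{Open Problems}

Both sides of \eqref{eq:relSid} are multiplicative over the components of $\vec H$, so a disjoint union of relatively Sidorenko oriented graphs is relatively Sidorenko. Lemmas~\ref{lem:weights} and~\ref{lem:oneWay} do not require connectivity, but Lemma~\ref{lem:identities}\ref{it:block} does, and the argument above does not decide the converse.

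\begin{ques}
Must every component of a relatively Sidorenko oriented graph be relatively Sidorenko?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BHNT26}
V.~Bitonti, E.~Hogan, J.~A.~Noel and D.~Tsarev.
Sidorenko inequalities in oriented graphs.
arXiv preprint, November 2026.

\bibitem{FHMZ25}
J.~Fox, Z.~Himwich, N.~Mani and Y.~Zhou.
A note on directed analogues of the Sidorenko and forcing conjectures.
\emph{Electron. J. Combin.} 32(3) (2025), P3.38.

\bibitem{Griffiths13}
S.~Griffiths.
Quasi-random oriented graphs.
\emph{J. Graph Theory} 74 (2013), 198--209.

\bibitem{Hatami10}
H.~Hatami.
Graph norms and Sidorenko's conjecture.
\emph{Israel J. Math.} 175 (2010), 125--150.

\bibitem{LeeSchulke21}
J.~Lee and B.~Sch\"ulke.
Convex graphon parameters and graph norms.
\emph{Israel J. Math.} 242 (2021), 549--563. arXiv:1910.08454.

\bibitem{LeeSidorenko22}
J.~Lee and A.~Sidorenko.
On graph norms for complex-valued functions.
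\emph{J. London Math. Soc.} 106 (2022), 1501--1538. arXiv:2101.12145.

\bibitem{Lovasz12}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
AMS Colloquium Publications 60, 2012.

\bibitem{LovaszSzegedy06}
L.~Lov\'asz and B.~Szegedy.
Limits of dense graph sequences.
\emph{J. Combin. Theory Ser. B} 96 (2006), 933--957.

\bibitem{NieWei26}
Nie and Wei.
Preprint on oriented Sidorenko and oriented anti-Sidorenko graphs, 2026. Cited as described in~\cite[Section~1]{BHNT26}.

\bibitem{Sidorenko93}
A.~Sidorenko.
A correlation inequality for bipartite graphs.
\emph{Graphs Combin.} 9 (1993), 201--204.

\bibitem{Sidorenko20}
A.~Sidorenko.
Weakly norming graphs are edge-transitive.
\emph{Combinatorica} 40 (2020), 601--604. arXiv:2003.13598.

\end{thebibliography}

\end{document}
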